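\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inpr}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.} --- }

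\title{Extreme center-outward quantiles of heavy-tailed distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the extreme contours of the center-outward quantile function $Q$, the cyclically monotone map from the spherical uniform distribution on the unit ball to a distribution on $\Rd$. If the density is regularly varying, with tail index $\alpha>0$, angular profile $g$ and auxiliary function $b$, then $Q((1-p)\theta)/b(1/p)\to g(\theta)^{1/\alpha}\theta$ as $p\to0$, uniformly over unit vectors $\theta$. The limit is explicit, need not enclose a convex set, and determines the exponent measure. No moments or derivatives are assumed. The result is also local: it holds in every open cone in which the density is regularly varying, whatever the distribution does elsewhere. Regular variation of the measure alone is not sufficient.

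We then find how far into the tail the empirical contours of a sample of size $n$ can be trusted. They are uniformly consistent, in relative error, down to tail probability $p_n$ if $np_n^{(d+1)/2}/\log n\to\infty$, and only if $np_n^{(d+1)/2}\to\infty$. Up to a logarithm, the critical level is thus $n^{-2/(d+1)}$, against $n^{-1}$ on the real line.

\medskip\noindent\textbf{Keywords:} Center-outward quantiles; Monge--Amp\`ere equation; Multivariate extremes; Optimal transport; Regular variation
\end{abstract}

\section{Introduction}

\subsection{General motivation}

Let $d\ge2$ and let $U$ be the spherical uniform distribution on the open unit ball $\BB$ of $\Rd$, under which radius and direction are independent and uniform. The center-outward quantile function $Q$ of a distribution $P$ is the gradient of a convex function that pushes $U$ forward to $P$ \cite{CGHH,HBCM,McCann}. Its inverse $F$ is the center-outward distribution function. For a continuous $P$, the image under $Q$ of the sphere of radius $1-p$ is a contour that leaves out probability $p$. These contours are used to measure multivariate risk \cite{Beirlant}, and there $p$ is small and $P$ is heavy-tailed.

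Reber, Sabourin, Segers and de Valk \cite{RSSV}, continuing \cite{dVS}, developed a theory of transport between infinite measures as a foundation for extreme quantile contours. Their limit theorem requires a regularly varying reference distribution, so it concerns contours different from the usual ones. The tail behavior of $Q$ itself has, to our knowledge, been available only when $Q$ can be computed, as for spherical distributions. We determine it here, for the population and for a sample.

\subsection{Related work, extreme contours, boundary regularity}

Extreme value theory exists for other multivariate quantiles, including density level sets \cite{CEH}, halfspace depth \cite{HE}, polar depth \cite{polar} and geometric quantiles \cite{GS}. For center-outward quantiles, Figalli \cite{Fig18} proved that $Q$ is a homeomorphism away from the origin when the density is locally bounded above and below. Del Barrio, Gonz\'alez-Sanz and Hallin \cite{BGH} showed that $F(r\theta)\to\theta$ as $r\to\infty$. This gives the direction of an extreme quantile but not its size, which depends on the rate at which $|F|$ approaches $1$. Likewise, the Glivenko--Cantelli theorem of \cite{HBCM} controls the absolute error in $F$, and so locates only contours of fixed order. Upper bounds on the growth of transport maps, under global assumptions on both densities, are given in \cite{CFS,CF}.

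The closest analytic work concerns boundary regularity. A projective change of variables turns the equation for the potential of $F$ into a Dirichlet problem of the form $\det D^2W\approx z^{\alpha-2}$ in a half-space $\{z>0\}$, where $\alpha$ is the tail index. Boundary expansions for such problems are due to Savin \cite{Savin13,Savin14} for $\alpha\ge2$ and to Savin and Zhang \cite{SZ} for $1<\alpha<2$. For exact power tails with $\alpha>1$, they are the counterpart of our population result and should give another route to it. They do not cover $\alpha\le1$, slowly varying factors or discrete measures. We share with these papers the idea of normalizing a section and passing to a limit, but we use only the interior regularity theory of Caffarelli \cite{Caf1,Caf2}.

\subsection{Problem statement and main results}

We address three questions.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} \textbf{Shape:} Do the rescaled contours converge as $p\to0$, and to what?
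\item\label{Q2} \textbf{Assumptions:} Which features of $P$ decide the answer? Is regular variation of $P$ enough, as it is for the target distribution in \cite{RSSV}?
\item\label{Q3} \textbf{Estimation:} For which $p=p_n\to0$ are the empirical contours consistent?
\end{enumerate}

Let $\Sp$ be the unit sphere, $\sigma$ its surface measure and $s_d=\sigma(\Sp)$. Throughout, $V$ is a positive, continuous, strictly decreasing function on $(0,\infty)$ that is regularly varying with index $-\alpha<0$, and $b(t)=V^{-1}(1/t)$.

\begin{definition}\label{def:RV}
Let $\Theta\subset\Sp$ be open and let $g:\Theta\to(0,\infty)$ be continuous. We say that $P$ has a \emph{regular tail on $\Theta$} if it has a density $f$ on $\{r\theta\mid r>r_0,\ \theta\in\Theta\}$ for some $r_0$, and
\[
 \frac{s_d\,r^df(r\theta)}{\alpha V(r)}\to g(\theta),\qquad r\to\infty,
\]
locally uniformly in $\theta\in\Theta$.
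\end{definition}

For $\Theta=\Sp$ this is the classical notion of a regularly varying density \cite{CEH,dHR}. The answer to \ref{Q1}, in Theorem~\ref{thm:pop}, is that
\begin{equation}\label{eq:main}
 \frac{Q((1-p)\theta)}{b(1/p)}\to g(\theta)^{1/\alpha}\,\theta\quad(p\to0),
 \qquad
 \frac{1-|F(r\theta)|}{V(r)}\to g(\theta)\quad(r\to\infty),
\end{equation}
locally uniformly on $\Theta$. In words, an extreme contour leaves out the same mass per unit solid angle in every direction. No transport problem remains to be solved in the limit.

As to \ref{Q2}, the map $Q$ depends on the whole of $P$, yet \eqref{eq:main} needs no assumption outside the cone over $\Theta$. In other directions $P$ may have no mass, or heavier tails. Inside the cone, however, regular variation of the measure cannot replace that of the density.

\begin{example}\label{ex:counter}
Start from any regularly varying distribution with index $\alpha$. For $i\ge1$, cut the shell $\{2^i\le|x|<2^{i+1}\}$ into $O(i^d)$ pieces of diameter at most $2^i/i$, and move the mass of each piece to one of its points. Move the remaining mass to $0$. Since points are displaced by $o(|x|)$, the resulting distribution $P$ is regularly varying with the same auxiliary function and exponent measure.

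For an atom $x$, the cell $\{u\in\BB\mid x\in Q(u)\}$ is convex, with volume at most $s_dP(\{x\})$. It therefore lies in a slab of width $O(P(\{x\})^{1/d})$, and meets a sphere of radius $1-p\ge1/2$ in a set of area $O(P(\{x\})^{1/(2d)})$. The set $Q(u)$ is the convex hull of the atoms whose cells contain $u$, and the $i$th shell has mass $O(2^{-\alpha i/2})$. Hence
\[
 \sup_{0<p\le1/2}\sigma\bigl\{\theta\mid Q((1-p)\theta)\not\subset2^m\BB\bigr\}
 =O\Bigl(\sum_{i\ge m}i^d\,2^{-\alpha i/(4d)}\Bigr)\to0,\qquad m\to\infty.
\]
So the contours stay bounded in $\sigma$-measure as $p\to0$, whatever the exponent measure. \hfill$\square$
\end{example}

Question \ref{Q3} is answered in Theorem~\ref{thm:emp}: up to a logarithmic factor, consistency holds exactly when $p_n\gg n^{-2/(d+1)}$. The reason is that a cap of the ball of height $p$ has volume of order $p^{(d+1)/2}$, and each such cap must receive many observations. The same scale governs random polytopes \cite{BL}.

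Both results follow from one deterministic statement, Theorem~\ref{thm:core}. To prove it, we rescale the potential of $F$ around a remote point. Every limit obtained in this way solves a Monge--Amp\`ere equation. The family of all limits is compact and stable under a change of base point, so an extremal limit exists, and the strong maximum principle applied to it gives a sharp bound on second derivatives. That bound prevents $1-|F|$ from crossing suitable barriers.

\subsection{Outline of the paper}

Section~\ref{sec:mass} derives rough estimates from the conservation of mass. Section~\ref{sec:tangent} constructs the limits and bounds their second derivatives. Population contours are treated in Section~\ref{sec:tails} and empirical ones in Section~\ref{sec:emp}. Section~\ref{sec:disc} lists what remains open. Each section gives its statements first and its proofs afterwards. Two quoted theorems are stated in Appendix~\ref{sec:back}.

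\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $|\cdot|_\infty$ for the maximum norm in an orthonormal basis. The density of $U$ is $|u|^{1-d}/s_d\ge1/s_d$. A \emph{box} is a closed parallelepiped, and $\cA$ is the class of intersections of at most $2d$ closed half-spaces.

Let $U'$ and $P'$ be probability measures on $\BB$ and $\Rd$. A \emph{potential} for $(U',P')$ is a convex function $\varphi:\BB\to\R$ with $\varphi(0)=0$ such that some coupling of $U'$ and $P'$ is concentrated on the graph of $\partial\varphi$. Its conjugate $\psi(x)=\sup_{u\in\BB}\{\inpr{u,x}-\varphi(u)\}$ is finite and $1$-Lipschitz. For $u\in\BB$, we have $x\in\partial\varphi(u)$ if and only if $u\in\partial\psi(x)$. By \cite{McCann}, $(U,P)$ has a unique potential, and we put $Q=\partial\varphi$ and $F=\partial\psi$. These maps may be multivalued. All limits involving them hold uniformly over the choice of values.

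\section{Mass balance near the sphere}\label{sec:mass}

To treat population and sample together, we fix $\theta\in\Sp$ and make two assumptions, which stay in force up to Theorem~\ref{thm:core}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Outside a bounded set, $P$ has a density $f$ in an open cone containing $\theta$, and $f(x)\sim\alpha V(|x|)/(s_d|x|^d)$ as $|x|\to\infty$ and $x/|x|\to\theta$.
\item\label{A2} For each $n$, $\varphi_n$ is a potential for a pair $(U_n,P_n)$. There are numbers $0\le\eta_n\to0$ such that, for all $A\in\cA$,
\[
 \bigl|\sqrt{U_n(A)}-\sqrt{U(A)}\bigr|\le\sqrt{\eta_n},\qquad
 \bigl|\sqrt{P_n(A)}-\sqrt{P(A)}\bigr|\le\sqrt{\eta_n}.
\]
\end{enumerate}
The population case is $(U_n,P_n,\eta_n)=(U,P,0)$. Let $\psi_n$ be the conjugate of $\varphi_n$, and put $Q_n=\partial\varphi_n$ and $F_n=\partial\psi_n$. If $F_n(A)\subset A'$, then $P_n(A)\le U_n(A')$. If $F_n^{-1}(A')\subset A$, then $U_n(A')\le P_n(A)$. For $A,A'\in\cA$ it follows that
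\begin{align}
 F_n(A)\subset A'&\implies P(A)\le2U(A')+8\eta_n,\label{eq:M1}\\
 F_n^{-1}(A')\subset A&\implies U(A')\le2P(A)+8\eta_n.\label{eq:M2}
\end{align}
Our first lemma is a version, uniform in $n$, of facts from \cite{BGH,Fig18}.

\begin{lemma}[Directions]\label{lem:dir}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item The maps $Q_n$ are uniformly bounded on compact subsets of $\BB$. As $|x|\to\infty$, we have $\psi_n(x)/|x|\to1$ and $F_n(x)-x/|x|\to0$, uniformly in $n$.
\item If $n_j\to\infty$, $u_j\in F_{n_j}(x_j)$ and $u_j\to\theta$, then $|x_j|\to\infty$.
\end{enumerate}
\end{lemma}

To a pair $(x,u)$ with $0\ne u\in F_n(x)$ we attach a direction, a depth and a radius,
\[
 e=u/|u|,\qquad\eps=1-|u|,\qquad r=\inpr{e,x}.
\]
Indices and accents on $(x,u)$ carry over to $(e,\eps,r)$.

\begin{definition}[Admissible sequences]
A sequence $(n_j,x_j,u_j)$ is \emph{admissible} if $n_j\to\infty$, $u_j\in F_{n_j}(x_j)$, $u_j\to\theta$ and $\eta_{n_j}=o(V(r_j)^{(d+1)/2})$.
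\end{definition}

Along an admissible sequence we usually drop the indices $j$ and $n_j$, and assertions are meant for all large $j$. Lemma~\ref{lem:dir} gives $r\to\infty$, $x=re+o(r)$ and $\psi(x)=r+o(r)$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $\alpha$. By \ref{A1}, the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT}, at points $x'=r\rho(e+o(1))$ we have
\begin{equation}\label{eq:f}
 f(x')\sim\frac{\alpha V(r)}{s_dr^d}\,\rho^{-\alpha-d}\ \text{ locally uniformly in }\rho>0,\qquad
 f(x')\le\frac{CV(r)}{r^d}\,\rho^{-\alpha/2-d}\ \text{ for }\rho\ge1.
\end{equation}

\begin{proposition}[Doubling]\label{prop:doub}
There is $L=L(d,\alpha)\ge1$ such that, along every admissible sequence,
\begin{enumerate}[label=(\alph*)]
\item $\eps\ge cV(r)$;
\item $\inpr{e,\hat x}\le Lr$ for all $\hat x\in Q_n((1-\eps/2)e)$;
\item $r/L\le\inpr{e,\check x}\le r$ for all $\check x\in Q_n((1-2\eps)e)$.
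\end{enumerate}
\end{proposition}

\subsection*{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:dir}]
(a) Let $|u|\le1-2\delta$ and $0\ne x\in Q_n(u)$. Let $A'$ be a cube inscribed in the ball with center $u+\delta x/|x|$ and radius $\delta/2$. For $v\in A'$ and $x'\in Q_n(v)$, monotonicity gives $\inpr{x',v-u}\ge\inpr{x,v-u}\ge\delta|x|/2$, so $|x'|\ge|x|/3$. Thus $P_n(\{x'\mid|x'|\ge|x|/3\})\ge U_n(A')$, which for large $n$ exceeds a positive number depending only on $\delta$ and $d$. The sequence $P_n$ is tight, so $|x|$ is bounded. Each of the finitely many remaining $Q_n$ is locally bounded too.

It follows that $(1-2\delta)|x|-C_\delta\le\psi_n(x)\le|x|+C_\delta$ with $C_\delta$ independent of $n$. For $u\in F_n(x)$ we get $\inpr{u,x}\ge\psi_n(x)-\psi_n(0)=|x|-o(|x|)$. Since $|u|\le1$, this proves (a).

(b) Let $0\ne u\in F_n(x)$. As $\psi_n$ is $1$-Lipschitz, for $\xi=R(\tau e+y)$ with $R,\tau>0$ and $y\perp e$ we have
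\begin{equation}\label{eq:lip}
 0\le\psi_n(x+\xi)-\psi_n(x)-\inpr{u,\xi}\le|\xi|-\inpr{u,\xi}\le R\Bigl(\eps\tau+\frac{|y|^2}{2\tau}\Bigr).
\end{equation}
Let $h>0$ be small and suppose that $\eps\le h$. The right-hand side is at most $CRh$ for $1\le\tau\le4$ and $|y|_\infty\le2\sqrt h$. By convexity, $F_n$ maps the smaller box
\[
 A=\{x+R(\tau e+y)\mid2\le\tau\le3,\ |y|_\infty\le\sqrt h\}
\]
into a box centered at $u$, with one side $Ch$ in the direction $e$ and $d-1$ sides $C\sqrt h$. By \eqref{eq:M1},
\begin{equation}\label{eq:tube}
 P(A)\le Ch^{(d+1)/2}+8\eta_n.
\end{equation}
Suppose that $x_j$ is bounded along a subsequence. By \ref{A1}, for a large fixed $R$ there is $c_R>0$ such that $P(A)\ge c_Rh^{(d-1)/2}$ for all small $h$ and large $j$. Letting $j\to\infty$ and then $h\to0$ contradicts \eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:doub}]
(a) Suppose that $\eps\le h:=c_0V(r)$ along a subsequence. With $R=r$, \eqref{eq:f} and \eqref{eq:tube} give $cV(r)h^{(d-1)/2}\le Ch^{(d+1)/2}+8\eta$. For $c_0<c/C$ this contradicts admissibility.

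(b) Use coordinates $x'=x+r(\tau e+y)$ with $y\perp e$, and consider the concave function
\[
 \Lambda(y,\tau)=\frac{\psi(x)+\inpr{e,x'-x}-\psi(x')}{\eps r}.
\]
It vanishes at the origin and is nondecreasing in $\tau$, and $\Lambda\le\tau$ because $u\in\partial\psi(x)$. For $s\perp e$ and $t\in\R$, the vector $v=e-\eps(te+s)$ belongs to $\partial\psi(x')$ exactly when $x'$ maximizes $\Lambda-\ell$, where $\ell(y,\tau)=\inpr{s,y}+t\tau$.

Let $\hat x$ have coordinates $(\hat\tau\hat y,\hat\tau)$, where we may assume that $\hat\tau\ge16$. The subgradient inequality at $\hat x$ gives $\Lambda(\hat\tau\hat y,\hat\tau)\ge\hat\tau/2$, hence $\Lambda(\tau\hat y,\tau)\ge\tau/2$ for $0\le\tau\le\hat\tau$. We have to bound $\hat\tau$.

\step{1} Consider the compact convex set $\Sigma=\{y\mid\Lambda(y,1)\ge0\}$, which contains $0$ and $\hat y$. The Lipschitz property gives $\Lambda(\hat y/2+y,1)\ge\Lambda(\hat y/2,1/2)-|y|^2/\eps$, so $\Sigma$ contains a ball of radius $\sqrt\eps/2$. For $y\in\Sigma$, the point $x'=x+r(e+y)$ satisfies $\inpr{e,x'}=2r$ and $\psi(x')\le2r+o(r)$. By Lemma~\ref{lem:dir}(a), $\Sigma$ therefore shrinks to $\{0\}$.

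John's lemma provides $y_0$ and a linear bijection $T:\R^{d-1}\to e^\perp$ with
\[
 y_0+cT[-1,1]^{d-1}\subset\Sigma\subset y_0+T[-1,1]^{d-1}.
\]
Then $T\to0$ and $\|T^{-1}\|\le C/\sqrt\eps$. Put $m_P=V(r)|\det T|$ and $m_U=\eps^d/|\det T|$. By (a), $m_P\ge cV(r)^{(d+1)/2}$, so $\eta=o(m_P)$.

\step{2} On the box $(y_0+cT[-1,1]^{d-1})\times[1,4]$ we have $0\le\Lambda\le4$. On the concentric box of half the size, which has $P$-mass at least $cm_P$, the supergradients $(s,t)$ of $\Lambda$ thus satisfy $|t|\le C$ and $|T^\top s|_\infty\le C$. The corresponding vectors $v$ lie in a box of volume $Cm_U$ within distance $C\sqrt\eps$ of $e$. By \eqref{eq:M1}, $m_P\le Cm_U$.

\step{3} Let $A'$ be the box of all $v$ with $|T^\top s|_\infty\le1/(16d)$ and $1/8\le t+\inpr{s,y_0}\le1/4$. Its volume is $cm_U$. For $v\in A'$ we have $1/16\le\ell(\cdot,1)\le5/16$ on $\Sigma$, with oscillation at most $1/8$. Hence $1/16\le t\le5/16$ and $|s|\le1/(8\sqrt\eps)$, and so $|v|^2\le1-\eps/16+\eps/64<1$. Therefore $U(A')\ge cm_U$.

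Fix $v\in A'$ and consider the truncated cone $\Omega=\{(y,\tau)\mid\tau\ge1,\ y/\tau\in\Sigma\}$, on which $0\le\ell\le5\tau/16$. We have $\Lambda\le1$ on its base and, by concavity, $\Lambda\le0$ on its lateral boundary. The convex set $\{\Lambda-\ell\ge3\hat\tau/16\}$ thus misses the boundary of $\Omega$. It contains $\hat x\in\Omega$, so it lies in $\Omega$, and on it $\tau\ge\Lambda\ge3\hat\tau/16$. It also contains all maximizers of $\Lambda-\ell$. Consequently
\[
 F_n^{-1}(A')\subset A:=\{(y,\tau)\mid\tau\ge3\hat\tau/16,\ y/\tau\in y_0+T[-1,1]^{d-1}\}\in\cA.
\]
By \eqref{eq:f}, $P(A)\le Cm_P\hat\tau^{-\alpha/2}$. Now Step~2 and \eqref{eq:M2} give $m_P\le Cm_P\hat\tau^{-\alpha/2}+o(m_P)$, so $\hat\tau\le C$.

\medskip
(c) The upper bound follows from monotonicity. Together with Lemma~\ref{lem:dir}, it shows that the sequence $(n,\check x,(1-2\eps)e)$ is admissible. Applying (b) to that sequence gives the lower bound.
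\end{proof}

\section{Tangent potentials}\label{sec:tangent}

Given $(n,x,u)$ with $0<\eps<1$ and a linear bijection $T:\R^{d-1}\to e^\perp$, we give a point $x'$ the coordinates $Z=(y,\rho)\in\R^{d-1}\times\R$ and a slope $v$ the coordinates $w=(s,q)$ through
\begin{equation}\label{eq:coord}
 x'=x+r\bigl((\rho-1)e+Ty\bigr),\qquad v=u+\eps\bigl(qe+T^{-\top}s\bigr).
\end{equation}
Thus $\rho=\inpr{e,x'}/r$, and $x$ has coordinates $Z_0=(0,1)$. The rescaled potential is
\[
 D(Z)=\frac{\psi_n(x')-\psi_n(x)-\inpr{u,x'-x}}{\eps r}\ge0,
\]
and $v\in F_n(x')$ if and only if $w\in\partial D(Z)$. In what follows, the subscripts $y$, $\rho$, $z$ and $\xi$ denote derivatives.

\begin{proposition}[Compactness]\label{prop:comp}
The map $T$ can be chosen as a function of $(n,x,u)$ so that the following holds, for a closed ball $N$ of radius $c$ around $Z_0$. Every admissible sequence has a subsequence along which
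\begin{enumerate}[label=(\alph*)]
\item $D\to\Psi$ uniformly on $N$, where $\Psi$ is smooth, $\Psi(Z_0)=0$, $\nabla\Psi(Z_0)=0$, $\nabla^2\Psi\ge cI$, $\|\Psi\|_{C^3(N)}\le C$, and, for some $\lambda\in[c,C]$,
\begin{equation}\label{eq:MA}
 \det\nabla^2\Psi=\lambda\rho^{-\alpha-d};
\end{equation}
\item $\eps T^{-1}T^{-\top}\to M$ and $V(r)/\eps\to\gamma$, where $\|M\|\le C$ and $\lambda\det M=\alpha\gamma$.
\end{enumerate}
\end{proposition}

We call $(\Psi,M)$ a \emph{tangent potential}. The positive semidefinite matrix $M$, which may be singular, records the curvature of the sphere in the new coordinates. Indeed, expanding $|v|$ in \eqref{eq:coord} gives, locally uniformly in $w$,
\begin{equation}\label{eq:E}
 \frac{1-|v|}{\eps}\to E(w):=1-q-\tfrac12\inpr{s,Ms},\qquad
 \frac{v}{|v|}=e+\eps T^{-\top}s+O(\eps).
\end{equation}
Subgradients converge along with convex functions. So if $v\in F_n(x')$ and $x'$ has fixed coordinates $Z$ in the interior of $N$, then the pair $(x',v)$ satisfies
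\begin{equation}\label{eq:near}
 w\to\nabla\Psi(Z),\qquad r'/r\to\rho,\qquad\eps'/\eps\to\cE(Z):=E(\nabla\Psi(Z)).
\end{equation}

The goal is to show that $\gamma=1$. The key object is the matrix
\[
 B=M^{1/2}\,\Psi_{yy}(Z_0)\,M^{1/2},
\]
which is the identity when $P$ is spherically symmetric.

\begin{theorem}[Curvature bound]\label{thm:curv}
For every tangent potential, all eigenvalues of $B$ lie in $[0,1]$.
\end{theorem}

\begin{lemma}[Touching]\label{lem:touch}
Let $(\Psi,M)$ and $\gamma$ be as in Proposition~\ref{prop:comp}. Let $\Gamma$ be a smooth function near $1$, let $\chi$ be a quadratic polynomial on $\R^{d-1}$ with Hessian $\kappa M$ for some $\kappa\in\R$, and put $G=\cE-\chi(\Psi_y)-\Gamma(\rho)$.
\begin{enumerate}[label=(\alph*)]
\item If $\nabla G(Z_0)=0$, then $\Gamma'(1)<0$ and $\det B=\alpha\gamma/|\Gamma'(1)|$.
\item If $G$ has a local maximum at $Z_0$, then $(1+\kappa)\tr B\ge\alpha+d-\Gamma''(1)/|\Gamma'(1)|$.
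\end{enumerate}
\end{lemma}

\subsection*{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Put $h_0=1/(2L)$ and $S=\{D\le h_0\}$.

\step{1} We choose $T$. For the moment, write $\tilde y\in e^\perp$ in place of $Ty$. The subgradient inequalities at the points $\hat x$ and $\check x$ of Proposition~\ref{prop:doub} give $D\ge(\rho-L)/2$ and $D\ge1/L-\rho$. Hence $h_0\le\rho\le L+1$ on $S$. Also $\psi(x')\le\rho r+o(r)$ on $S$, so by Lemma~\ref{lem:dir}(a) the projection $\Sigma$ of $S$ on the $\tilde y$-variable shrinks to $\{0\}$. By \eqref{eq:lip}, $S$ contains $\{0\}\times[1,1+h_0]$ and $\Sigma$ contains a ball of radius $c\sqrt\eps$ around $0$.

By John's lemma, choose $T$ such that $T^{-1}\Sigma$ contains a unit ball and has diameter at most $2d$. Then $T\to0$ and $\|T^{-1}\|\le C/\sqrt\eps$. The length of the chord of $S$ in the $\rho$-direction is concave on $\Sigma$, hence at least $h_0/2$ on $\Sigma/2$. In the coordinates $Z$, the convex set $S$ thus has diameter at most $C$ and volume at least $c$. So it contains a cube of side $c$.

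\step{2} We compare the two scales of mass. Put
\[
 m_P=\frac{\alpha V(r)|\det T|}{s_d},\qquad m_U=\frac{\eps^d}{s_d|\det T|}.
\]
By Proposition~\ref{prop:doub}(a), $\eta=o(m_P)$. In the coordinates $Z$, the density of $P/m_P$ tends to $\rho^{-\alpha-d}$ locally uniformly on $\{\rho>0\}$. In the coordinates $w$, on the set corresponding to $\BB$, the density of $U/m_U$ is at least $1$ and tends to $1$ locally uniformly. On the central half of the cube from Step~1, the subgradients of $D$ are bounded by $C$. So \eqref{eq:M1} gives $m_P\le Cm_U$.

For the converse we follow Aleksandrov's classical argument. Let $Z$ be at distance $\delta$ from the boundary of $S$, with $h=h_0-D(Z)>0$. The slopes $w$ such that $\inpr{w,Z'-Z}\le h/2$ for all $Z'\in S$ form a convex set. It contains a ball of radius $ch$ around $0$ and a vector of length $h/(2\delta)$, and hence a box of volume $ch^d/\delta$. For such a slope, $D-\inpr{w,\cdot}$ attains its minimum, and does so only in $S$. In particular, $|v|\le1$. As $S$ lies in a fixed box contained in $\{\rho>0\}$, \eqref{eq:M2} gives $m_Uh^d/\delta\le Cm_P$. Taking $Z=Z_0$ yields $m_U\le Cm_P$. For general $Z\in S$ we obtain
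\begin{equation}\label{eq:aleks}
 (h_0-D(Z))^d\le C\operatorname{dist}(Z,\partial S).
\end{equation}

\step{3} We pass to the limit. Along a subsequence, $m_P/m_U\to\lambda\in[c,C]$ and $\eps T^{-1}T^{-\top}\to M$. Since $(m_P/m_U)\det(\eps T^{-1}T^{-\top})=\alpha V(r)/\eps$, assertion (b) follows. Along a further subsequence, $S$ converges to a convex body $S_\infty$, and $D$ converges locally uniformly in its interior to a convex function $\Psi\ge0$. By \eqref{eq:aleks}, $\Psi$ extends continuously with boundary value $h_0$, and $Z_0$ is at distance at least $c$ from $\partial S_\infty$.

We claim that, for every box $A$ in the interior of $S_\infty$, with interior $A^\circ$,
\begin{equation}\label{eq:weak}
 |\partial\Psi(A^\circ)|\le\lambda\int_A\rho^{-\alpha-d}\diff Z\le|\partial\Psi(A)|.
\end{equation}
By \ref{A2}, $P_n(A)/m_U$ tends to the middle term. If $O$ is a finite union of axis-parallel boxes in the coordinates $w$, then $(U_n(O)-U(O))/m_U\to0$, by \ref{A2} and inclusion--exclusion.

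If such an $O$ is a neighborhood of the compact set $\partial\Psi(A)$, it eventually contains $\partial D(A)$. Then $P_n(A)\le U_n(O)$, which gives the second inequality. For the first, note that almost every $w\in\partial\Psi(A^\circ)$ is a subgradient of $\Psi$ at a single point. Any compact set of such slopes is contained in an $O$ with the following property: eventually, for all $w\in O$, the function $D-\inpr{w,\cdot}$ attains its minimum, and only in $A$. Then $O$ corresponds to a subset of the closed unit ball and $U_n(O)\le P_n(A)$. This proves \eqref{eq:weak}.

Thus $\Psi$ solves \eqref{eq:MA} in the sense of Aleksandrov. Theorem~\ref{thm:caf} gives smoothness and the $C^3$ bound, and the lower bound on $\nabla^2\Psi$ then follows from \eqref{eq:MA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $\cH$ be the set of tangent potentials of all admissible sequences. For $(\Psi,M)\in\cH$ and $Z$ near $Z_0$, where $\cE>0$ because $\cE(Z_0)=1$, define
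\[
 \mu(Z)=\text{largest eigenvalue of }\rho M^{1/2}\Psi_{yy}(Z)M^{1/2},\qquad
 J(Z)=\frac{\rho^2\,|M^{1/2}\cE_y(Z)|^2}{\cE(Z)}.
\]

\step{1} The set $\cH$ is compact, with the $C^2(N)$ topology for $\Psi$. Indeed, let $(\Psi^k,M^k)\in\cH$. From an admissible sequence generating the $k$th pair, pick a term with $n\ge k$, $|u-\theta|\le1/k$ and $\eta_n\le V(r)^{(d+1)/2}/k$, for which $(D,\eps T^{-1}T^{-\top})$ is uniformly within $1/k$ of $(\Psi^k,M^k)$. These terms form an admissible sequence. Any of its tangent potentials is the uniform limit of a subsequence of $(\Psi^k,M^k)$. By the $C^3$ bound, the convergence holds in $C^2(N)$.

\step{2} Let $(\Psi,M)\in\cH$ and let $Z_1=(y_1,\rho_1)$ be near $Z_0$. We show that $(\mu,J)(Z_1)=(\mu',J')(Z_0)$ for some $(\Psi',M')\in\cH$. Let $x'$ have coordinates $Z_1$, take $u'\in F_n(x')$, and put $E_1=\cE(Z_1)$. By \eqref{eq:near}, the sequence $(n,x',u')$ is admissible. Let $D'$ be its rescaled potential and $(\Psi',M')$ one of its tangent potentials.

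The affine map $R$ from the old to the new coordinates satisfies $D'\circ R=(\eps r/\eps'r')(D-\ell)$, where $\ell$ is the supporting affine function of $D$ at $Z_1$ that corresponds to $u'$. As $\Psi$ and $\Psi'$ are uniformly convex, for a small fixed $h>0$ each of the sets $\{D'\le h\}$ and $\{D'\circ R\le h\}$ eventually lies between two fixed balls. So $R$ and $R^{-1}$ are bounded, and along a subsequence $R$ tends to an affine bijection with linear part $R_0$. Write $\bar M=-\nabla^2E=\operatorname{diag}(M,0)$. By \eqref{eq:E},
\[
 E'(w')=E\bigl(\nabla\Psi(Z_1)+\rho_1E_1R_0^\top w'\bigr)/E_1 .
\]
We obtain
\[
 \bar M'=\rho_1^2E_1R_0\bar MR_0^\top,\qquad
 \nabla^2\Psi'(Z_0)=\frac{R_0^{-\top}\nabla^2\Psi(Z_1)R_0^{-1}}{\rho_1E_1},\qquad
 \nabla\cE'(Z_0)=\frac{R_0^{-\top}\nabla\cE(Z_1)}{E_1}.
\]
Since $\mu$ is the largest eigenvalue of $\rho\bar M\nabla^2\Psi$ and $J=\rho^2\inpr{\nabla\cE,\bar M\nabla\cE}/\cE$, the claim follows.

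\step{3} By Step~1, $\mu(Z_0)$ attains a maximum $\mu_*$ on $\cH$. Among the maximizers, choose $(\Psi,M)$ with the largest value of $J(Z_0)$. Suppose that $\mu_*>1$. Let $\zeta$ be a unit vector with $B\zeta=\mu_*\zeta$, and put $\xi=M^{1/2}\zeta$, a direction in the $y$-variable.

The projective transform $W(y,z)=z\Psi(y/z,1/z)$ is convex near $Z_0$. It satisfies
\[
 \det\nabla^2W=z^{-d-2}\det\nabla^2\Psi=\lambda z^{\alpha-2},\qquad W_{\xi\xi}=\rho\Psi_{\xi\xi},
\]
where $\Psi$ and $\rho$ are evaluated at $(y/z,1/z)$. By Step~2, $W_{\xi\xi}\le\mu\le\mu_*$ near $Z_0$, with equality at $Z_0$. Let $(W^{ik})$ be the inverse of $\nabla^2W$. Differentiating the logarithm of the equation twice in the direction $\xi$, as in Pogorelov's estimate, gives
\[
 \sum_{i,k}W^{ik}(W_{\xi\xi})_{ik}=\sum_{i,k,l,m}W^{ik}W^{lm}W_{\xi il}W_{\xi km}\ge0.
\]
By the strong maximum principle, $W_{\xi\xi}=\mu_*$ near $Z_0$. The right-hand side then vanishes, so $W_\xi$ is affine. Moreover, $\mu=\mu_*$ near $Z_0$. By Step~2 and our choice of $(\Psi,M)$, the function $J$ has a local maximum at $Z_0$.

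\step{4} On the hyperplane $\rho=z=1$ we have $\Psi_y=W_y$ and $\Psi_\rho=W-\inpr{y,W_y}-W_z$, so
\[
 \cE=1+\inpr{y,W_y}+W_z-W-\tfrac12\inpr{W_y,MW_y}.
\]
The gradient of $W_\xi$ is constant, and $M^{1/2}W_{y\xi}=B\zeta=\mu_*\zeta$. Therefore, on this hyperplane,
\[
 \cE_\xi=\inpr{y,W_{y\xi}}+W_{z\xi}-\mu_*W_\xi=(1-\mu_*)W_\xi+\text{constant}.
\]
Put $Y=M^{1/2}\cE_y$ and $k=\mu_*(\mu_*-1)>0$. Then $Y_\xi=-k\zeta$ and $\cE_\xi=\inpr{Y,\zeta}$. Along the line through $Z_0$ in the direction $\xi$, it follows that $|Y|^2+2k\cE$ equals a constant $k_0>0$, so that $J=k_0/\cE-2k$. By Step~3, $\cE$ has a local minimum at $Z_0$ on this line. But $\cE_{\xi\xi}=-k<0$. This contradiction shows that $\mu_*\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:touch}]
All functions are evaluated at $Z_0$, and $(\Psi^{ik})$ is the inverse of $\nabla^2\Psi$.

(a) The equation $\nabla G=0$ reads $\nabla^2\Psi\,(-\nabla\chi(0),-1)=(0,\Gamma'(1))$. Multiplying by the inverse matrix gives $\Gamma'(1)\Psi^{\rho\rho}=-1$. By Cramer's rule, $\det\Psi_{yy}=\lambda\Psi^{\rho\rho}$. Hence $\det B=\lambda\det M/|\Gamma'(1)|=\alpha\gamma/|\Gamma'(1)|$.

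(b) Let $\cL=\sum_{i,k}\Psi^{ik}\partial_{ik}$. Differentiating \eqref{eq:MA} gives $\cL\Psi_y=0$ and $\cL\Psi_\rho=-(\alpha+d)$. Thus $\cL\cE=\alpha+d-\tr B$ and $\cL[\chi(\Psi_y)]=\kappa\tr B$, while $\cL\Gamma=\Gamma''(1)\Psi^{\rho\rho}=\Gamma''(1)/|\Gamma'(1)|$. At a local maximum, $\cL G\le0$.
\end{proof}

\section{Tails of center-outward quantile functions}\label{sec:tails}

\begin{theorem}[Depth and radius]\label{thm:core}
Assume \ref{A1} and \ref{A2}. Let $n_j\to\infty$, $u_j\in F_{n_j}(x_j)$ and $u_j\to\theta$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\eta_{n_j}=o(V(|x_j|)^{(d+1)/2})$, or
\item $|u_j|<1$ and $\eta_{n_j}=o((1-|u_j|)^{(d+1)/2})$.
\end{enumerate}
Then $1-|u_j|\sim V(|x_j|)$.
\end{theorem}

\begin{theorem}[Extreme quantiles]\label{thm:pop}
Let $P$ be a probability measure on $\Rd$ with a regular tail on $\Theta$. Then both limits in \eqref{eq:main} hold uniformly on compact subsets of $\Theta$.
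\end{theorem}

\begin{corollary}[Limit shape]\label{cor:shape}
Let $P$ have a regular tail on $\Sp$. Let $\mathcal C_p=Q(\{u\mid|u|\le1-p\})$ be its quantile region of order $1-p$, and put
\[
 \cG=\{r\theta\mid\theta\in\Sp,\ 0\le r\le g(\theta)^{1/\alpha}\}.
\]
For every $\delta\in(0,1)$ and all sufficiently small $p$,
\[
 (1-\delta)\,\cG\subset\mathcal C_p/b(1/p)\subset(1+\delta)\,\cG.
\]
In particular, $|\mathcal C_p|\sim d^{-1}b(1/p)^d\int_\Sp g^{d/\alpha}\diff\sigma$.
\end{corollary}

The exponent measure of $P$ has density $\alpha g(x/|x|)|x|^{-\alpha-d}/s_d$, so $\cG$ and $\alpha$ determine it. The volume formula supports, without any symmetry assumption, the proposal in \cite{Beirlant} to read the tail index from the volumes of quantile regions.

\begin{example}[Elliptical distributions]
For the Student distribution with $\alpha$ degrees of freedom and scatter matrix $\Sigma$, the radial function of $\cG$ is proportional to $\inpr{\theta,\Sigma^{-1}\theta}^{-(1+d/\alpha)/2}$. For the density ellipsoids, the exponent would be $-1/2$. Let $\lambda_1$ and $\lambda_d$ be the largest and smallest eigenvalues of $\Sigma$. In the plane of the corresponding axes, let $h$ be the reciprocal of the radial function, as a function of the angle. At the short axis, $(h+h'')/h=1-(1+d/\alpha)(1-\lambda_d/\lambda_1)$. So if $\lambda_1/\lambda_d>1+\alpha/d$, the regions $\mathcal C_p$ are non-convex for all small $p$.
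\end{example}

\begin{example}[Hidden regular variation]
Let the coordinates be independent Pareto variables with index $a$. The exponent measure is concentrated on the axes. Still, $P$ has a regular tail on the directions in the open positive orthant, with $\alpha=da$. There $|Q((1-p)\theta)|$ is asymptotic to a constant times $(p\prod_i\theta_i^{1+a})^{-1/(da)}$. The contours thus detect a joint tail that the exponent measure misses.
\end{example}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:dir}, $|x_j|\sim r_j\to\infty$, so we must show that $\eps_j\sim V(r_j)$. In Steps~1--3 we assume (i), which says that the sequence is admissible. Fix $\delta\in(0,1/2)$ and put $\kappa=\delta/(4d)$. Fix $K\ge L$ so large that $3(K/L)^{-\alpha}<\delta/2$.

\step{1} Suppose that $\eps_j\ge(1+2\delta)V(r_j)$ for infinitely many $j$. For a large integer $m$, put
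\[
 H(r)=(1+\delta)V(r)(1+k_mr^{-1/2}),
\]
where $k_m>0$ is such that $H\ge1$ on $[m,2m]$. Choose $j=j(m)\ge m$ with $r_j\ge m$, $k_mr_j^{-1/2}\le1$ and $\eps_j-H(r_j)\ge\delta V(r_j)/2$. Consider
\[
 \Phi(x,u)=\eps-H(r)-\frac\kappa2|e-e_j|^2
 \quad\text{on}\quad
 \Omega_m=\{(x,u)\mid0\ne u\in F_{n_j}(x),\ m\le r\le2Kr_j\}.
\]
By Lemma~\ref{lem:dir}(a), $\Omega_m$ is compact for large $m$. Let $(x^*,u^*)$ maximize $\Phi$. Comparison with $(x_j,u_j)$ shows that
\begin{equation}\label{eq:max}
 \eps^*\ge H(r^*)+\frac\kappa2|e^*-e_j|^2+\frac\delta2V(r_j).
\end{equation}
Hence $r^*>2m$. As $m\to\infty$, Lemma~\ref{lem:dir}(a) gives $\eps^*\to0$, and then \eqref{eq:max} gives $e^*\to\theta$. Since $r^*\le2Kr_j$, the maximizers form an admissible sequence indexed by $m$.

We also have $r^*\le Kr_j$ for large $m$. Otherwise, take $\check u=(1-2\eps^*)e^*$ and $\check x\in Q_{n_j}(\check u)$. By Proposition~\ref{prop:doub}(c), $Kr_j/L\le\check r\le r^*$. So $(\check x,\check u)\in\Omega_m$ and
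\[
 H(\check r)\le3V(Kr_j/L)<\delta V(r_j)/2\le\eps^*.
\]
Then $\Phi(\check x,\check u)-\Phi(x^*,u^*)=\eps^*-H(\check r)+H(r^*)>0$, which is impossible.

\step{2} Apply Proposition~\ref{prop:comp} to the maximizers. Because $2m<r^*\le Kr_j$, pairs with fixed coordinates $Z$ near $Z_0$ eventually belong to $\Omega_m$. By \eqref{eq:max}, the quantities $H(r^*)/\eps^*$ and $(e^*-e_j)/\sqrt{\eps^*}$ are bounded. Divide $\Phi$ by $\eps^*$ and use \eqref{eq:E} and \eqref{eq:near}. Along a subsequence, the limit is a function $\cE-\chi(\Psi_y)-\Gamma(\rho)$ with a local maximum at $Z_0$. Here $\chi$ is a quadratic polynomial with Hessian $\kappa M$, and
\[
 \Gamma(\rho)=(1+\delta)\gamma\rho^{-\alpha}+\beta\rho^{-\alpha-1/2}\quad\text{for some }\beta\ge0.
\]
By Lemma~\ref{lem:touch}, $\Gamma'(1)\ne0$. Put $\omega=(\alpha+1/2)\beta/|\Gamma'(1)|\in[0,1]$. Then $\Gamma''(1)/|\Gamma'(1)|=\alpha+1+\omega/2$, and the same lemma gives
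\[
 \det B=\frac{1-\omega}{1+\delta},\qquad(1+\kappa)\tr B\ge d-1-\frac\omega2 .
\]
By Theorem~\ref{thm:curv}, the eigenvalues $\mu_i$ of $B$ lie in $[0,1]$. Hence
\[
 d-1-\tr B=\sum_i(1-\mu_i)\ge1-\prod_i\mu_i=\frac{\delta+\omega}{1+\delta}\ge\frac{\delta+\omega}2 .
\]
Together, these inequalities give $\kappa(d-1)\ge\kappa\tr B\ge\delta/2$, contrary to the choice of $\kappa$. Thus $\limsup\eps_j/V(r_j)\le1$.

\step{3} Suppose now that $\eps_j\le(1-2\delta)V(r_j)$ for infinitely many $j$. This time, put
\[
 H(r)=(1-\delta)V(r)\bigl(1-(2m/r)^{1/2}\bigr),\qquad
 \Phi(x,u)=H(r)-\eps-\frac\kappa2|e-e_j|^2.
\]
Choose $j=j(m)\ge m$ with $r_j\ge m$ and $H(r_j)-\eps_j\ge\delta V(r_j)/2$. A maximizer of $\Phi$ on $\Omega_m$ satisfies
\[
 V(r^*)\ge H(r^*)\ge\eps^*+\frac\kappa2|e^*-e_j|^2+\frac\delta2V(r_j).
\]
So $2m<r^*\le Kr_j$ for large $m$, and the maximizers are admissible. By Proposition~\ref{prop:doub}(a), $(e^*-e_j)/\sqrt{\eps^*}$ is bounded. As in Step~2, we obtain a function $\cE+\chi(\Psi_y)-\Gamma(\rho)$ with a local minimum at $Z_0$, where now
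\[
 \Gamma(\rho)=(1-\delta)\gamma\rho^{-\alpha}-\beta\rho^{-\alpha-1/2},\qquad0\le\beta\le\gamma.
\]
By Lemma~\ref{lem:touch}(a), $0<-\Gamma'(1)\le(1-\delta)\alpha\gamma$ and $\det B\ge1/(1-\delta)$. This contradicts Theorem~\ref{thm:curv}. Thus $\liminf\eps_j/V(r_j)\ge1$, and case (i) is proved.

\step{4} Assume (ii). It suffices to show that $V(r_j)\ge\eps_j/2$ for large $j$, for then (i) holds. Otherwise, along a subsequence, $r_j':=V^{-1}(\eps_j/2)<r_j$, and $r_j'\to\infty$. The convex function $t\mapsto\varphi_{n_j}(te_j)$ has subdifferential $\inpr{e_j,Q_{n_j}(te_j)}$, which stays bounded at $t=1/2$ and contains $r_j$ at $t=1-\eps_j$. So there are $t_j\in[1/2,1-\eps_j]$ and $x_j'\in Q_{n_j}(t_je_j)$ with $\inpr{e_j,x_j'}=r_j'$. By Lemma~\ref{lem:dir}(a) and (ii), the sequence $(n_j,x_j',t_je_j)$ is admissible. Case (i) gives $1-t_j\sim\eps_j/2$, whereas $1-t_j\ge\eps_j$.
\end{proof}

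\begin{proof}[Proof of Theorem~\ref{thm:pop}]
By compactness, it is enough to consider directions $\theta_j\to\theta\in\Theta$. Assumption \ref{A1} holds at $\theta$ with $g(\theta)V$ in place of $V$, and \ref{A2} holds with $\eta_n=0$.

If $x_j=R_j\theta_j$ with $R_j\to\infty$, and $u_j\in F(x_j)$, then $u_j\to\theta$ by Lemma~\ref{lem:dir}(a). Theorem~\ref{thm:core} gives $1-|u_j|\sim g(\theta)V(R_j)$.

If $x_j\in Q((1-p_j)\theta_j)$ with $p_j\to0$, then $x_j/|x_j|\to\theta$ by Lemma~\ref{lem:dir}, and $p_j\sim g(\theta)V(|x_j|)$ by Theorem~\ref{thm:core}. Since $b$ is regularly varying with index $1/\alpha$, we get $|x_j|=b(1/V(|x_j|))\sim g(\theta)^{1/\alpha}b(1/p_j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Suppose that $p_j\to0$ and that $x_j\in(1-\delta)b(1/p_j)\cG$ lies outside $\mathcal C_{p_j}$. Any $u_j\in F(x_j)$ has $1-|u_j|<p_j$, so $|x_j|\to\infty$ by Lemma~\ref{lem:dir}(b). But then \eqref{eq:main} gives $1-|u_j|\ge((1-\delta)^{-\alpha}+o(1))p_j$, a contradiction. Similarly, if $x_j\notin(1+\delta)b(1/p_j)\cG$, then $1-|F(x_j)|\le((1+\delta)^{-\alpha}+o(1))p_j$, so eventually $x_j\notin\mathcal C_{p_j}$.
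\end{proof}

\section{Empirical contours}\label{sec:emp}

Let $X_1,X_2,\ldots$ be independent with distribution $P$, and let $P_n$ be the empirical measure of the first $n$. Let $U_n$ be either $U$ itself or the empirical measure of $n$ independent draws from $U$. These choices give the semi-discrete and the discrete estimators of \cite{CGHH}. In both cases $(U_n,P_n)$ has a potential of the form
\begin{equation}\label{eq:poly}
 \varphi_n(u)=\max_{i\le n}\{\inpr{u,X_i}-a_i\}.
\end{equation}
For a compact set $\Theta_0\subset\Theta$ and $Q_n=\partial\varphi_n$, the relative error at level $p$ is
\[
 \Delta_n(p)=\sup_{\theta\in\Theta_0}\frac{|Q_n((1-p)\theta)-Q((1-p)\theta)|}{b(1/p)}.
\]

\begin{theorem}[Range of consistency]\label{thm:emp}
Let $P$ have a regular tail on $\Theta$, and let $0<p_n\le p_n'\to0$.
\begin{enumerate}[label=(\alph*)]
\item Let $\varphi_n$ be any potential for $(U_n,P_n)$. If $np_n^{(d+1)/2}/\log n\to\infty$, then
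\[
 \sup_{p_n\le p\le p_n'}\Delta_n(p)\to0\qquad\text{almost surely.}
\]
\item Let $\varphi_n$ be of the form \eqref{eq:poly}, with arbitrary data-dependent $a_i$, and let $\Theta_0$ have nonempty interior in $\Sp$. If $\sup_{p_n\le p\le3p_n}\Delta_n(p)\to0$ in probability, then $np_n^{(d+1)/2}\to\infty$.
\end{enumerate}
\end{theorem}

The number $np_n$ of observations outside the contour must therefore be much larger than $n^{(d-1)/(d+1)}$. On the line, it only has to tend to infinity. The proof of (a) applies to any reference grids that satisfy \ref{A2} with $\eta_n=O(\log n/n)$, and by (b) no choice of grid can improve the exponent.

\begin{remark}[Extrapolation]
Let $p_n$ be as in (a) and let $\theta\in\Theta$. Then $\log_2\bigl(|Q_n((1-p_n)\theta)|/|Q_n((1-2p_n)\theta)|\bigr)\to1/\alpha$ almost surely. More extreme contours can be reached by dilation, as in Weissman's estimator \cite{Weissman}. Let $\tilde p_n\le p_n$, possibly far below $1/n$, and let $\hat\alpha$ satisfy the univariate condition $(p_n/\tilde p_n)^{1/\hat\alpha}\,b(1/p_n)/b(1/\tilde p_n)\to1$ in probability. By Theorems~\ref{thm:pop} and~\ref{thm:emp}, $(p_n/\tilde p_n)^{1/\hat\alpha}Q_n((1-p_n)\theta)$ then estimates $Q((1-\tilde p_n)\theta)$ with a relative error that tends to zero in probability, uniformly on $\Theta_0$.
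\end{remark}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:emp}]
(a) The class $\cA$ has finite Vapnik--Chervonenkis dimension. By Theorem~\ref{thm:VC} with $\delta=n^{-2}$ and the Borel--Cantelli lemma, \ref{A2} holds almost surely with $\eta_n=O(\log n/n)$. Fix such an outcome. Let $n_j\to\infty$, let $\theta_j\to\theta$ in $\Theta_0$, and let $x_j\in Q_{n_j}((1-t_j)\theta_j)$ with $p_{n_j}\le t_j\le p'_{n_j}$. Condition (ii) of Theorem~\ref{thm:core} holds. As in the proof of Theorem~\ref{thm:pop}, we get $x_j/b(1/t_j)\to g(\theta)^{1/\alpha}\theta$. The population quantiles have the same limit, which proves (a).

(b) By Theorem~\ref{thm:pop}, there are numbers $\delta_n\to0$ such that, with probability tending to one,
\begin{equation}\label{eq:event}
 \bigl|Q_n((1-p)\theta)/b(1/p)-g(\theta)^{1/\alpha}\theta\bigr|\le\delta_n
 \qquad\text{for all }\theta\in\Theta_0,\ p_n\le p\le3p_n.
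\end{equation}
We work on this event; the $o(\cdot)$ terms below are deterministic. Fix a closed cap $\Theta_1$ in the interior of $\Theta_0$. The set $A_n=\{(1-p)\theta\mid\theta\in\Theta_1,\ 3p_n/2\le p\le5p_n/2\}$ has volume of order $p_n$. It is covered by the convex cells $C_i=\{u\in\BB\mid X_i\in Q_n(u)\}$.

Let $u\in C_i\cap A_n$, and let $C_i'$ be the part of $C_i$ within distance $\sqrt{p_n}$ of $u$. Suppose that $v\in C_i'$ has $p_n\le1-|v|\le3p_n$. Since $X_i$ belongs to both $Q_n(u)$ and $Q_n(v)$, \eqref{eq:event}, the continuity of $g$ and the regular variation of $b$ give $|v|=|u|+o(p_n)$. As $C_i'$ is connected, this holds for all $v\in C_i'$.

The convex set $C_i'$ thus lies in a spherical shell of thickness $o(p_n)$. A hyperplane separates it from the inner ball, so it lies in a cap of height $o(p_n)$. Its diameter is then $o(\sqrt{p_n})$, which forces $C_i=C_i'$, and its volume is $o(p_n^{(d+1)/2})$. Hence the number $N_n$ of indices $i$ for which $C_i$ meets $A_n$ satisfies $N_np_n^{(d-1)/2}\to\infty$ in probability.

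On the other hand, by \eqref{eq:event}, each of these $X_i$ has its direction in $\Theta_0$ and norm at least a fixed multiple of $b(1/p_n)$. By Definition~\ref{def:RV} and Karamata's theorem, the expected number of such observations is $O(np_n)$. Markov's inequality now gives $np_n\cdot p_n^{(d-1)/2}\to\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}

With a regularly varying reference distribution, the tail of the quantile map solves a new transport problem between exponent measures \cite{RSSV}. With the spherical uniform reference, it is given by a formula along each ray. The price is a greater sensitivity to fine structure. At level $p$, the map resolves the distribution at angular scale $\sqrt p$, and this explains both Example~\ref{ex:counter} and the threshold $n^{-2/(d+1)}$.

Three questions remain. A factor $\log n$ separates the two parts of Theorem~\ref{thm:emp}; we expect it to be needed for uniform consistency, but have not proved this. Our compactness argument gives no rate of convergence, which confidence regions would require. Finally, light tails are not covered, because the density then varies over distances much shorter than the radius and the sections of Section~\ref{sec:tangent} have to be chosen differently.

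\appendix
\section{Background}\label{sec:back}

A convex function $\Psi$ solves $\det\nabla^2\Psi=k$ in the sense of Aleksandrov if $|\partial\Psi(A)|=\int_Ak$ for all Borel subsets $A$ of its open domain. The next theorem combines Caffarelli's strict convexity and interior regularity theorems with Schauder estimates.

\begin{theorem}[Interior regularity \cite{Caf1,Caf2}; see also {\cite[Chapter 4]{Fig17}}]\label{thm:caf}
Let $S\subset\Rd$ be a convex body with inradius at least $a>0$ and diameter at most $1/a$. Let $k\in C^\infty(S)$ satisfy $k\ge a$ and $\|k\|_{C^2(S)}\le1/a$. Let $\Psi\in C(S)$ be convex and constant on $\partial S$, and let it solve $\det\nabla^2\Psi=k$ in the sense of Aleksandrov in the interior of $S$. Then $\Psi$ is smooth in the interior. At distance at least $\delta$ from $\partial S$, its derivatives of orders one to three are bounded in terms of $d$, $a$ and $\delta$.
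\end{theorem}

\begin{theorem}[Relative deviations of Vapnik and Chervonenkis; {\cite[Theorem 5.1]{BBL}}]\label{thm:VC}
Let $P_n$ be the empirical measure of $n$ independent draws from $P$, and let $\mathcal N(n)$ be the $n$th shatter coefficient of $\cA$. For $\delta\in(0,1)$, put $\eta=4\{\log\mathcal N(2n)+\log(4/\delta)\}/n$. With probability at least $1-2\delta$, for all $A\in\cA$,
\[
 P(A)-P_n(A)\le\sqrt{\eta P(A)}\qquad\text{and}\qquad P_n(A)-P(A)\le\sqrt{\eta P_n(A)}.
\]
\end{theorem}

These two inequalities imply $|\sqrt{P_n(A)}-\sqrt{P(A)}|\le\sqrt\eta$, and $\mathcal N(n)$ grows polynomially by Sauer's lemma.

\end{document}
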